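\documentclass[12pt,leqno,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}

\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Disc}{\operatorname{Disc}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\e}{\varepsilon}
\newcommand{\m}{\setminus}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\cU}{{\mathcal U}}

\begin{document}

\title[Existence and uniqueness of local fibrations]{Existence and uniqueness of local fibrations of analytic map germs}
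\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for a real analytic map germ to have a Milnor-Hamm fibration, or a singular Milnor tube fibration, in some basis of neighbourhoods of the origin: finitely many \emph{vanishing cobordisms} must be weak products. The fibration is then unique. Outside the discriminant, and for fibres of dimension $\neq 4$, the condition says that these cobordisms are h-cobordisms, and it is topologically invariant. We exhibit a polynomial germ whose local fibration exists but cannot be obtained from any control function.
\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about the local topology of an analytic map germ $G:(\bR^m,0)\to(\bR^p,0)$ rests on having a locally trivial fibration
\begin{equation}\label{eq:MH}
G_|: B^m_\e\cap G^{-1}(B^p_\eta\m\Disc G)\to B^p_\eta\m \Disc G
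\end{equation}
which does not depend on the radii $0<\eta\ll\e$ of the open balls. Milnor \cite{Mi} found it for holomorphic functions and for real maps with isolated singularity, and Hamm \cite{Ha} for isolated complete intersection singularities. A general map germ has no such fibration.

Ara\'ujo dos Santos, Ribeiro and Tib\u ar \cite{ART} set up the problem for discriminants of positive dimension. They call \eqref{eq:MH} the \emph{Milnor-Hamm fibration}, and its stratified extension over the discriminant the \emph{singular Milnor tube fibration}. Their existence results \cite[Lemma 3.3, Theorem 6.5]{ART} have two hypotheses: certain images must be well defined as set germs (``niceness''), and the nearby fibres must be transverse to the small spheres (``$\rho$-regularity''). Joi\c ta and Tib\u ar \cite{JT} proved that a form of the second hypothesis, called tameness, is enough by itself. The spheres were replaced by the levels of other control functions $\rho$ in \cite{RST,FRM}, and \cite{FRM} shows that a germ may fibre for one control function and not for another.\footnote{For round balls, an exact criterion for maps $f\bar g$ in three variables is given in \cite{FM}. For complex germs in one fixed ball, over strata which may depend on that ball, see \cite{PR}.}

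Transversality is therefore a property of the pair $(G,\rho)$. The following questions concern $G$ alone:
\begin{enumerate}
\item Which germs have a local fibration in \emph{some} basis of neighbourhoods of the origin?
\item Do different coordinates, control functions or neighbourhoods give the same fibration?
\item Are the fibration and its existence topological invariants?
\end{enumerate}

We answer these questions here. In \S\ref{s:def} we call \emph{Milnor system} a basis of open neighbourhoods which can play the role of the balls $B^m_\e$ in \eqref{eq:MH}. We also attach to $G$ finitely many compact \emph{vanishing cobordisms}. Each of them is the part of a fibre which collapses to the origin when a one-parameter family of arcs in the target degenerates. Our main result, Theorems \ref{t:main} and \ref{t:unique}, assumes neither niceness nor transversality:

\begin{quote}\em
A map germ has a Milnor system if and only if each of its vanishing cobordisms becomes a product after its outer boundary is removed. All Milnor systems define the same fibration.
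\end{quote}

This holds in all dimensions, outside the discriminant as well as over each of its strata (\S\ref{s:tube}). We also show that the independence of the neighbourhood comes for free: if there are arbitrarily small neighbourhoods on which $G$ fibres, then there is a Milnor system. Under the hypotheses of \cite{ART,JT} the vanishing cobordisms are products.

In \S\ref{s:MH} we treat the Milnor-Hamm fibration. For $m-p\neq4$, it exists if and only if the vanishing cobordisms are h-cobordisms, and its existence is a topological invariant. For holomorphic germs with fibres of complex dimension $\ne 2$, the homotopy lifting property already suffices. In \S\ref{s:ex} we construct a nice polynomial germ $(\bR^4,0)\to(\bR^3,0)$ which has a Milnor system, although no continuous control function provides one. We also show that the h-cobordism criterion cannot be extended to $m-p=4$ unless every punctured homotopy $4$-sphere is diffeomorphic to $\bR^4$. In that dimension, and for singular fibres, our criterion remains exact, but we do not reduce it to homotopy theory.

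The idea of studying the cobordism between two Milnor fibres goes back to L\^e and Ramanujam \cite{LR}, and to King \cite{Ki} for families of real germs. The compressions of \S\ref{s:compress} are modelled on Siebenmann's regular open neighbourhoods \cite{Si2}, and on the engulfing arguments for submersions in \cite[Essay II]{KS} and \cite{Me}.

A well-known example of L\^e shows what the obstruction looks like.

\begin{example}
Let $G:\bC^3\to\bC^2$, $G(x,y,z)=(x^2-y^2z,y)$, whose only critical value is $0$. The fibre over $(-st^2/4,\,t/2)$ is the double cover $4x^2=t^2(z-s)$ of the $z$-axis. For $0<t\ll\delta\ll s\ll\e$ it meets $B_\e$ in one disk and $B_\delta$ in two disks. The vanishing cobordism between the two spheres is a pair of pants. By Theorem \ref{t:main}, no small open neighbourhood of the origin, whatever its shape, fibres over a punctured ball.
\end{example}

\section{Milnor systems and vanishing cobordisms}\label{s:def}

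Let $G$ be analytic near a closed ball $\overline B_{\e_0}\subset\bR^m$, with values in $\bR^p$, where $m\ge p\ge1$ and $G(0)=0$. ``Subanalytic'' means globally subanalytic. We refer to \cite{DM} for the standard properties of this class: analytic cell decomposition, uniform finiteness, definable choice, local conic structure and stratifications of maps.

\begin{definition}\label{d:base}
A \emph{base} for $G$ is a bounded subanalytic analytic submanifold $Y\subset\bR^p\m\{0\}$ with $0\in\overline Y$, together with a finite subanalytic Whitney stratification of $B_{\e_0}\cap G^{-1}(Y)$ each stratum of which is mapped by $G$ submersively to $Y$. The base is \emph{regular} if $Y$ is open, contains no critical value of $G_{|B_{\e_0}}$, and the stratification is the trivial one. We write $Y_\eta:=Y\cap B^p_\eta$.
\end{definition}

The complement of the discriminant of a nice germ in a small ball is a regular base. So is, for any $G$, the complement of $G(\overline B_{\e_0}\cap\Sing G)\cup\{0\}$. The strata of the discriminant give the other bases of interest.

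We work in one of three categories. In the \emph{topological} category, isomorphisms are homeomorphisms. In the \emph{stratified} category they must also preserve the given strata. In the \emph{smooth} category, used only for regular bases, they are $C^\infty$-diffeomorphisms. Until the end of \S\ref{s:main}, a base $Y$ and a category are fixed, and fibrations, embeddings and isomorphisms belong to that category. Fibres may be empty.

An \emph{isotopy} is a family of maps $f_\tau:A\to A'$, $\tau\in[0,1]$, such that $(\tau,x)\mapsto(\tau,f_\tau(x))$ is an open embedding. A \emph{move} of $A$ is a compactly supported isotopy of automorphisms of $A$ starting at the identity. ``Over $Z$'' means commuting with the map $G$ to $Z$. For $N\subset B_{\e_0}$ and $Z\subset Y$ we put $N_Z:=N\cap G^{-1}(Z)$, and $N_y:=N_{\{y\}}$.

\begin{definition}\label{d:system}
An open neighbourhood $U\subset B_{\e_0}$ of $0$ is \emph{fibring} if $G_|:U_{Y_\eta}\to Y_\eta$ is a locally trivial fibration for some $\eta>0$. A \emph{Milnor system} over $Y$ is a basis $\cU$ of fibring neighbourhoods of $0$ with the following property: for any $U'\subset U$ in $\cU$ and small enough $\eta$, the inclusion $U'_{Y_\eta}\subset U_{Y_\eta}$ is isotopic over $Y_\eta$ to an isomorphism.
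\end{definition}

The fibrations of \cite{ART} give Milnor systems consisting of balls, see Proposition \ref{p:balls}.

\subsection*{Critical radii}
For $y\in Y$ and $0<a<b<\e_0$, let
\[
F_y(a):=B_a\cap G^{-1}(y),\qquad \overline F_y(a):=\overline B_a\cap G^{-1}(y),\qquad W_y(a,b):=\overline F_y(b)\m F_y(a).
\]
A \emph{critical radius} of $y$ is a critical value of $\|x\|$ on a stratum of $B_{\e_0}\cap G^{-1}(y)$. By Sard's theorem and uniform finiteness, there is an integer $\nu$ such that every $y\in Y$ has at most $\nu$ critical radii. A compact interval $J\subset(0,\e_0)$ is a \emph{gap} for $y$ if it contains none of them. By Whitney's condition (a), the critical points of $\|x\|$ on the strata of the fibres form a closed subset of $B_{\e_0}\cap G^{-1}(Y)$. Hence the points $y$ for which a given $J$ is a gap form an open subset of $Y$.

Let $\Omega$ be the subanalytic set of the triples $(y,a,b)$ such that $a<b$ are not critical radii of $y$. We use two consequences of Thom's first isotopy lemma \cite{Ma}, or of Ehresmann's theorem in the smooth case. First, the triples $(\overline F_y(b),\overline F_y(a),W_y(a,b))$, with their levels $\|x\|=a$ and $\|x\|=b$, form a locally trivial family over $\Omega$. Second, if $[a,b]$ is a gap, then $\|x\|:W_y(a,b)\to[a,b]$ is a trivial fibration.

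For $(y,a,b)\in\Omega$ we view $W=W_y(a,b)$ as a cobordism from its level $\partial_-W$ of radius $a$ to its level $\partial_+W$ of radius $b$. It is a \emph{weak product} if
\[
(W\m\partial_+W,\ \partial_-W)\ \simeq\ (\partial_-W\times[0,1),\ \partial_-W\times\{0\}).
\]
The set $\Omega^+\subset\Omega$ where this happens is a union of connected components of $\Omega$. It is therefore subanalytic.

\subsection*{Wedges}
A property holds \emph{for $s_n\ll\dots\ll s_1$} if it holds for every small enough $s_1>0$, every $s_2>0$ which is small enough in terms of $s_1$, and so on. This notion is stable under finite conjunctions and under the insertion of dummy variables. A subanalytic subset of $\bR$ either contains or misses some interval $(0,c)$. So we have the following \emph{dichotomy}: if a property is subanalytic, then either it or its negation holds for $s_n\ll\dots\ll s_1$.

\begin{definition}\label{d:wedge}
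A \emph{wedge} is a subanalytic map $\varphi:(0,1)^2\to Y$, not necessarily continuous, with $\|\varphi(s,t)\|\le t$. Its \emph{vanishing cobordism} is
\[
W_\varphi:=W_{\varphi(s,t)}(\delta,\e)\qquad\text{for } t\ll\delta\ll s\ll\e .
\]
\end{definition}

Let us check that this is well defined. Denote by $c_1(s,t)\le\dots\le c_\nu(s,t)$ the critical radii of $\varphi(s,t)$, the list being completed with copies of $\e_0$. These functions are bounded and subanalytic, so the limits
\begin{equation}\label{eq:limits}
c_j(s):=\lim_{t\to0}c_j(s,t),\qquad c_j:=\lim_{s\to0}c_j(s)
\end{equation}
exist. Taking $\e$ below all non-zero $c_j$, and $\delta$ below all non-zero $c_j(s)$, we see that $(\varphi(s,t),\delta,\e)\in\Omega$ for $t\ll\delta\ll s\ll\e$. By the dichotomy, this triple stays in one of the finitely many components of $\Omega$. So $W_\varphi$ is well defined up to isomorphism, and \emph{there are only finitely many vanishing cobordisms}.

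\begin{remark}\label{r:tame}
The $\rho$-regularity conditions of \cite{ART} say that any interval $[\delta,\e]$, with $\e$ small, is a gap for all $y\in Y$ close enough to $0$. All vanishing cobordisms are then products.
\end{remark}

\section{Compressing the fibres}\label{s:compress}

\begin{definition}
Let $A\subset A'$ be open subsets of a fibre $B_{\e_0}\cap G^{-1}(y)$, $y\in Y$. We write $A\preceq A'$ if, for all compact sets $K\subset A$ and $C\subset A'$, there is a move $h_\tau$ of $A'$, fixed on $K$, with $h_1(C)\subset A$.
\end{definition}

The next lemma assembles compressions of individual fibres. No uniformity in $y$ is assumed.

\begin{lemma}\label{l:compress}
Let $Z$ be an open subset of $Y$, or a point of $Y$. Let $N'\subset N$ be open subsets of $(B_{\e_0})_Z$ such that $N'_y\preceq N_y$ for every $y\in Z$, and let $K\subset N'$ be compact. Then the inclusion $N'\subset N$ is isotopic over $Z$ to an isomorphism, by an isotopy fixed on $K$.
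\end{lemma}

\begin{proof}
\emph{Step 1. Let $C\subset N$ be compact and $y\in Z$. Over some open neighbourhood $O$ of $y$ there is an isotopy of automorphisms of $N_O$ which starts at the identity, has support proper over $O$, is fixed on $K_O$, and takes $C_O$ into $N'$.}

Choose compact neighbourhoods $K^+$ of $K_y$ in $N'_y$ and $C^+$ of $C_y$ in $N_y$. Let $h_\tau$ be a move of $N_y$, with support $L$, which is fixed on $K^+$ and takes $C^+$ into $N'_y$. All these compact sets lie in $F_y(b)$ for some non-critical radius $b$. Over a small $O$ we identify $(B_b)_O$ with $F_y(b)\times O$. By compactness, after shrinking $O$ we have
\[
K_O\subset K^+\times O,\quad C_O\subset C^+\times O,\quad L\times O\subset N,\quad h_1(C^+)\times O\subset N'.
\]
We take $h_\tau\times\id$, extended by the identity.

\smallskip
\emph{Step 2. For any compact sets $K\subset N'$ and $C\subset N$, there is a move of $N$ over $Z$ which is fixed on $K$ and takes $C$ into $N'$.}

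Triangulate $Z$. We show by induction on $k$ that, for all $K$ and $C$ and for every compact subpolyhedron $P\subset Z$ of dimension $\le k$, some move over $Z$ fixed on $K$ takes $C_P$ into $N'$. This suffices, since we can take $P\supset G(C)$. By compactness, such a move also takes $C_O$ into $N'$ for some open $O\supset P$. The case $k=-1$ is trivial.

Subdivide $P$ so that each closed $k$-simplex $\sigma$ has a compact neighbourhood $D_\sigma$ inside one of the open sets of Step 1, and let $g^\sigma_\tau$ be the corresponding isotopy. Consider the compact sets
\[
K':=K\cup\bigcup_\sigma g_1^\sigma(C_\sigma)\subset N',\qquad
C':=C\cup\bigcup_\sigma(\operatorname{supp}g^\sigma)_{D_\sigma}\subset N .
\]
By induction, there is a move $g'_\tau$, fixed on $K'$, which takes $C'_O$ into $N'$ for some open neighbourhood $O$ of the $(k-1)$-skeleton of $P$. The compact sets $\sigma\m O$ are pairwise disjoint. Choose smooth functions $\chi_\sigma:Z\to[0,1]$ with pairwise disjoint supports, where $\chi_\sigma$ is supported in $D_\sigma$ and equals $1$ on $\sigma\m O$. Define
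\[
g_\tau(x):=g^\sigma_{\tau\chi_\sigma(G(x))}(x)
\]
over the support of $\chi_\sigma$, and $g_\tau(x):=x$ elsewhere. This is a move fixed on $K$, and $g_1(C)\subset C'$. Over $O$, the map $g'_1$ takes $g_1(C)$ into $N'$. Over $\sigma\m O$, the set $g_1(C)$ lies in $K'$, where $g'_1$ is the identity. So $g'_\tau\circ g_\tau$ is the required move.

\smallskip
\emph{Step 3.} Let $(C_n)$ and $(L_n)$ be increasing sequences of compact subsets of $N$ and of $N'$, whose interiors cover $N$ and $N'$ respectively. Put $H_0:=\id_N$ and $K_0:=K$. By Step 2, choose inductively a move $g^n_\tau$ which is fixed on $K_{n-1}$ and takes $H_{n-1}(C_n)$ into $N'$, and set
\[
H_n:=g^n_1\circ H_{n-1},\qquad K_n:=K_{n-1}\cup H_n(C_n)\cup L_n\subset N'.
\]
For $j\ge n$ we have $H_j=H_n$ on $C_n\cup H_n^{-1}(L_n)$. Thus $H:=\lim H_n$ is an open embedding of $N$ in $N'$ whose image contains every $L_n$. So $H$ is an isomorphism over $Z$.

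Run the isotopies $g^n_\tau\circ H_{n-1}$ one after the other, on the time intervals $[1-2^{1-n},1-2^{-n}]$, making each of them constant near the ends of its interval. On $C_n$ nothing moves after time $1-2^{-n}$. We get an isotopy from $\id_N$ to $H$, fixed on $K$. Composing it on the right with $H^{-1}$ gives an isotopy from the isomorphism $H^{-1}$ to the inclusion.
\end{proof}

We shall use \emph{isotopy extension} in the following form. If $f_\tau:A\to A'$ is an isotopy between open subsets of fibres and $K\subset A$ is compact, then there is a move $h_\tau$ of $A'$ with $h_\tau\circ f_0=f_\tau$ on $K$. This is classical in the smooth category. In the topological category it is Siebenmann's theorem \cite[Theorem 6.5]{Si1}, which applies to locally finite polyhedra and hence to our fibres.

The stratified case follows from the topological one. For $0\le j\le m+1$, let $S_j$ be the union of the strata of $A'$ of dimension $\le j$, so that $S_m=S_{m+1}=A'$. Put $n_j:=(j+1)(m+1)$, attach $P_j:=S_j\times\bR^{n_j}$ to $A'$ along $S_j\times\{0\}$, and do the same for $A$. The isotopy $f_\tau$ extends to the enlarged polyhedra, and we apply the topological statement there. The piece $P_j$ is the closure of the set of points at which the local dimension lies in $[n_j,n_j+m]$. So the resulting move preserves every $P_j$, and therefore $S_j=P_j\cap P_{m+1}$ for $j\le m$. Since it starts at the identity, it preserves each stratum.

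\begin{lemma}\label{l:rules}
For open subsets of a fibre, the following hold.
\begin{enumerate}
\item $A\preceq A'$ if and only if the inclusion $A\subset A'$ is isotopic to an isomorphism.
\item If $A_1\preceq A_2$ and $A_2\preceq A_3$, then $A_1\preceq A_3$.
\item If $A_1\subset A_2\subset A_3\subset A_4$, with $A_1\preceq A_3$ and $A_2\preceq A_4$, then $A_3\preceq A_4$.
\item For $(y,a,b)\in\Omega$, one has $F_y(a)\preceq F_y(b)$ if and only if $(y,a,b)\in\Omega^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a). One implication is Lemma \ref{l:compress} over a point. Conversely, let $f_\tau$ join the inclusion $f_0$ to an isomorphism $f_1$, and let $K\subset A$ and $C\subset A'$ be compact. Composing $f_\tau$ with the inverse of a move which agrees with it on $K$, we may assume that $f_\tau$ is fixed on $K$. Let $h_\tau$ be a move which agrees with $f_\tau$ on $K\cup f_1^{-1}(C)$. Then $h_\tau^{-1}$ is fixed on $K$ and takes $C$ into $A$.

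\noindent
(b). Compose two moves, extending the second by the identity.

\noindent
(c). Let $K\subset A_3$ and $C\subset A_4$ be compact. Let $h$ be the end of a move of $A_3$ with $h(K)\subset A_1$, extended to $A_4$ by the identity. Let $g_\tau$ be a move of $A_4$ which is fixed on $h(K)$ and takes $h(C)$ into $A_2$. Then $h^{-1}g_\tau h$ is fixed on $K$ and takes $C$ into $A_3$.

\noindent
(d). For $a'<a$ close to $a$, the interval $[a',a]$ is a gap and $W_y(a',b)\simeq W_y(a,b)$. Let $L$ be the level of radius $a'$. Suppose that $(y,a,b)\in\Omega^+$, and choose $a'$ so that the given compact set $K$ lies in $\overline F_y(a')$. We have $F_y(b)\m F_y(a')\simeq L\times[0,1)$, and $L\times[0,c]\subset F_y(a)$ for small $c>0$. A suitable move of the interval $(0,1)$ gives the compression.

Conversely, if $F_y(a)\preceq F_y(b)$, then Lemma \ref{l:compress} gives an isomorphism $F_y(a)\to F_y(b)$ fixed on $\overline F_y(a')$. Hence $F_y(b)\m F_y(a')\simeq F_y(a)\m F_y(a')\simeq L\times[0,1)$.
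\end{proof}

\begin{proposition}\label{p:balls}
If all small balls $B_\e$ are fibring, then the small enough ones form a Milnor system.
\end{proposition}

\begin{proof}
By the local conic structure, there are finitely many subanalytic arcs $\gamma_i(t)$ in $Y$, tending to $0$, such that for all small $\eta$ each component of $Y_\eta$ contains the germ of one of them. The critical radii of $\gamma_i(t)$ have limits as $t\to0$. Let $\e'<\e$ be smaller than all the non-zero limits. Then $[\e',\e]$ is a gap for $\gamma_i(t)$ when $t$ is small.

Take $\eta$ such that both balls fibre over $Y_\eta$, and join a given $y\in Y_\eta$ to such a point $\gamma_i(t)$ by a path in $Y_\eta$. In trivialisations of the two fibrations along this path, the inclusions of the fibres form an isotopy. By Lemma \ref{l:rules}(a) we get $F_y(\e')\preceq F_y(\e)$, and Lemma \ref{l:compress} applies.
\end{proof}

\section{Existence and uniqueness of the local fibration}\label{s:main}

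We need two lemmas on wedges, one for each direction of the criterion.

\begin{lemma}\label{l:path}
Let $\varphi$ be a wedge. Let $\cU$ be any basis of neighbourhoods of $0$, with a number $\eta_U>0$ given for each $U\in\cU$. Then, for $t\ll\delta\ll s\ll\e$, there are $U\in\cU$, radii $\delta<a<b<\e$ with $B_a\subset U\subset B_b$, and a smooth path $y:[0,1]\to Y_{\eta_U}$ with $y(0)=\varphi(s,t)$, such that:
\begin{enumerate}
\item $\delta$ and $\e$ are not critical radii of any $y(\tau)$;
\item $[a,\e]$ is a gap for $y(0)$, and $[\delta,b]$ is a gap for $y(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the notation \eqref{eq:limits}. Let $\e<\e_0$ be smaller than all non-zero $c_j$. Choose $s_1>0$ so small that the following hold.
\begin{itemize}
\item On $(0,s_1]$, each function $c_j(\cdot)$ is either zero, or positive and continuous. It is $<\e$ if $c_j=0$, and $>\e$ otherwise.
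\item On every interval $[s,s_1]$ with $s>0$, the map $\varphi(\cdot,t)$ is analytic for small $t$, and $c_j(\cdot,t)\to c_j(\cdot)$ uniformly as $t\to0$.
\end{itemize}
The second point follows from cell decomposition: a subanalytic function of $(\sigma,t)$ is analytic on some region $\{0<\sigma\le s_1,\ 0<t<h(\sigma)\}$, with $h$ positive and continuous. We apply this to $\varphi$, and to the positive function
\[
(\sigma,\kappa)\mapsto\sup\{t_0\le1 : |c_j(\sigma,t)-c_j(\sigma)|<\kappa\text{ for all $j$ and all } t<t_0\}.
\]

Choose $b<\e$ smaller than all non-zero $c_j(s_1)$, then $U\in\cU$ inside $B_b$, and then $a<b$ with $B_a\subset U$. Let $s<s_1$ be so small that $c_j(s)<a$ whenever $c_j=0$. Let $\delta<a$ be smaller than all the non-zero values of the functions $c_j(\cdot)$ on $[s,s_1]$. For all small $t$, the path $\sigma\mapsto\varphi(\sigma,t)$, $\sigma\in[s,s_1]$, has the required properties after reparametrisation.
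\end{proof}

\begin{lemma}\label{l:gaps}
Assume that all vanishing cobordisms are weak products. Then the following holds for $\eta\ll a'\ll a\ll b'\ll b$: if $y\in Y_\eta$, and both $[a',a]$ and $[b',b]$ are gaps for $y$, then $F_y(a)\preceq F_y(b)$.
\end{lemma}

\begin{proof}
Write $(s_1,\dots,s_5):=(b,b',a,a',\eta)$. The assertion is subanalytic by Lemma \ref{l:rules}(d). Suppose that it does not hold. By the dichotomy and definable choice, there is a subanalytic map $\psi:(0,1)^5\to Y$ with $\|\psi\|<s_5$ such that, for $s_5\ll\dots\ll s_1$,
\begin{equation}\label{eq:bad}
[s_4,s_3]\text{ and }[s_2,s_1]\text{ are gaps for }\psi,\qquad(\psi,s_3,s_1)\notin\Omega^+ .
\end{equation}
We insert three more variables:
\begin{equation}\label{eq:regime}
s_5\ll s_4\ll\delta_3\ll s_3\ll\delta_2\ll s_2\ll\delta_1\ll s_1 .
\end{equation}
We claim that in this range $(\psi,\delta_\ell,\delta_{\ell-1})\in\Omega^+$ for $\ell=2$ and $\ell=3$. Granting the claim, Lemma \ref{l:rules}(b),(d) gives $(\psi,\delta_3,\delta_1)\in\Omega^+$. As $\delta_3$ and $\delta_1$ lie in the two gaps, this triple is in the same component of $\Omega$ as $(\psi,s_3,s_1)$. This contradicts \eqref{eq:bad}.

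To prove the claim we use the uniform polynomial bound for subanalytic functions \cite[\S\S4--5]{DM}: if $h(z,u)$ is subanalytic, and for every $z$ is positive for small $u>0$, then there is an integer $N\ge1$, independent of $z$, such that for every $z$ one has $h(z,u)>u^N$ for small $u>0$. Consequently, if a subanalytic property holds for $v\ll u\ll\cdots$, then for some $N$ it holds for $u\ll\cdots$ with $v=u^N$. Indeed, let $z$ stand for the larger variables, and take for $h(z,u)$ the supremum of the $c\le1$ such that the property holds for all $v\in(0,c)$.

Suppose that the claim fails for some $\ell$. Then $(\psi,\delta_\ell,\delta_{\ell-1})\notin\Omega^+$ in the range \eqref{eq:regime}. Fix values of $s_1,\dots,s_{\ell-1}$ for which this holds in the range of the remaining variables. By the previous paragraph, we may successively replace $s_5,\dots,s_{\ell+2}$ by powers of the preceding variable, and so by powers of $t:=s_{\ell+1}$. With $s:=s_\ell$, the map $\psi$ becomes a wedge $\varphi(s,t)$ such that $(\varphi(s,t),\delta_\ell,\delta_{\ell-1})\notin\Omega^+$ for $t\ll\delta_\ell\ll s\ll\delta_{\ell-1}$. So $W_\varphi$ is not a weak product, contrary to the hypothesis.
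\end{proof}

\begin{theorem}\label{t:main}
Let $G:(\bR^m,0)\to(\bR^p,0)$ be an analytic map germ, and let $Y$ be a base for $G$. In each of the three categories, the following are equivalent:
\begin{enumerate}
\item the origin has arbitrarily small fibring neighbourhoods;
\item all vanishing cobordisms are weak products;
\item $G$ has a Milnor system over $Y$.
\end{enumerate}
In this case there is a Milnor system of subanalytic sets $U_k=\{x:\|x\|<r_k(G(x))\}$, $k\ge1$, where each function $r_k$ takes at most $\nu+1$ values.
\end{theorem}

\begin{proof}
(c)$\Rightarrow$(a) is trivial.

\smallskip\noindent
(a)$\Rightarrow$(b). Let $\varphi$ be a wedge, and apply Lemma \ref{l:path} to the basis of all fibring neighbourhoods. By part (a) of that lemma, we may identify all the triples $\big(F_{y(\tau)}(\e),\overline F_{y(\tau)}(\delta),F_{y(\tau)}(\delta)\big)$ with the triple at $\tau=0$, which we call $(E,D,A)$. By Lemma \ref{l:rules}(d), we have to show that $A\preceq E$.

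The fibres $U_{y(\tau)}$ become open subsets $U_\tau\subset E$, all of which contain a fixed neighbourhood $V$ of the compact set $D$. A trivialisation of $U$ along the path gives an isotopy $f_\tau:U_0\to E$ which starts at the inclusion and satisfies $f_\tau(U_0)=U_\tau$. Applying isotopy extension to $f_\tau^{-1}:V\to U_0$, we get a move $k_\tau$ of $U_0$ equal to $f_\tau^{-1}$ on $D$. After replacing $f_\tau$ by $f_\tau\circ k_\tau$, we may thus assume that $f_\tau$ is fixed on $D$.

Let $K\subset A$ and $C\subset E$ be compact. We make three moves of $E$, all fixed on $K$. The first uses the gap $[a,\e]$ of $y(0)$, and takes $C$ to a compact set $C'\subset F_{y(0)}(a)\subset U_0$. The second agrees with $f_\tau$ on $D\cup C'$, and takes $C'$ into $U_1\subset F_{y(1)}(b)$. The third uses the gap $[\delta,b]$ of $y(1)$, and takes $f_1(C')$ into $A$. Hence $A\preceq E$.

\smallskip\noindent
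(b)$\Rightarrow$(c). Choose a sequence $\e_1>\e_1'>\e_2>\e_2'>\cdots$ in $(0,\e_0)$, tending to $0$, such that for all $i<j$ the conclusion of Lemma \ref{l:gaps} holds with $(b,b',a,a')=(\e_i,\e_i',\e_j,\e_j')$ and with some $\eta=\eta_{ij}>0$. This can be done inductively, since each new term is subject to finitely many smallness conditions. Let $J_i:=[\e_i',\e_i]$.

For every $y\in Y$, at least one of the $\nu+1$ disjoint intervals $J_k,\dots,J_{k+\nu}$ is a gap. Define
\begin{equation}\label{eq:rk}
r_k(y):=\e_i,\quad\text{where $i$ is the least index $\ge k$ such that $J_i$ is a gap for $y$.}
\end{equation}
Put $r_k:=\e_{k+\nu}$ on the closed set $\overline Y\m Y$, and $r_k:=\e_k$ outside $\overline Y$. Being a gap is an open condition, so the subanalytic function $r_k$ is lower semicontinuous. Therefore $U_k$ is open. Moreover $B_{\e_{k+\nu}}\subset U_k\subset B_{\e_k}$ and $U_{k+1}\subset U_k$.

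Let us show that $U_k$ is fibring. Take $\eta\le\eta_{ij}$ for all $k\le i<j\le k+\nu$. Let $y_0\in Y_\eta$, with $r_k(y_0)=\e_j$, and let $O\subset Y_\eta$ be the open neighbourhood of $y_0$ on which $J_j$ is a gap. For $y\in O$ we have $r_k(y)=\e_i$, where $i\le j$ and $J_i$ is also a gap for $y$. Hence
\[
F_y(\e_j)\preceq F_y(\e_i)=(U_k)_y .
\]
By Lemma \ref{l:compress}, $(U_k)_O$ is isomorphic over $O$ to $(B_{\e_j})_O$. The latter is locally trivial over $O$, because $\e_j$ is not a critical radius there.

Finally, let $l>k$, and take $\eta\le\eta_{ij}$ for all $k\le i<j\le l+\nu$. For the same reason as above, $(U_l)_y\preceq(U_k)_y$ for all $y\in Y_\eta$. By Lemma \ref{l:compress}, the inclusion $(U_l)_{Y_\eta}\subset(U_k)_{Y_\eta}$ is isotopic over $Y_\eta$ to an isomorphism.
\end{proof}

\begin{theorem}\label{t:unique}
The union of two Milnor systems over $Y$ is a Milnor system. In particular the fibration $G_|:U_{Y_\eta}\to Y_\eta$, for small $\eta$, is independent of the Milnor system and of its member $U$, up to isomorphism over $Y_\eta$.
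\end{theorem}

\begin{proof}
Let $\cU$ and $\cU'$ be Milnor systems, and let $U\subset U'$ with $U\in\cU$ and $U'\in\cU'$. Choose $V'\in\cU'$ and $V\in\cU$ such that $V\subset V'\subset U$. For all $y\in Y$ near $0$, Lemma \ref{l:rules}(a) gives $V_y\preceq U_y$ and $V'_y\preceq U'_y$. Then $U_y\preceq U'_y$ by Lemma \ref{l:rules}(c), and Lemma \ref{l:compress} applies.
\end{proof}

Thus, although the control function may decide whether its own sublevel sets fibre \cite{FRM}, all the control functions $\rho$ for which $G$ is $\rho$-regular give the same fibration with open fibres.

\section{Milnor-Hamm fibration}\label{s:MH}

In this section $Y$ is a regular base. The vanishing cobordisms are then compact orientable smooth manifolds of dimension $m-p$. Recall that $W$ is an \emph{h-cobordism} if both inclusions $\partial_\pm W\subset W$ are homotopy equivalences.

\begin{theorem}\label{t:hcob}
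Let $Y$ be a regular base for $G:(\bR^m,0)\to(\bR^p,0)$, and let $m-p\ne4$. The following are equivalent:
\begin{enumerate}
\item $G$ has a smooth Milnor system over $Y$;
\item the origin has arbitrarily small neighbourhoods which are fibring in the topological category;
\item all vanishing cobordisms are h-cobordisms.
\end{enumerate}
The implications {\rm(a)$\Rightarrow$(b)$\Rightarrow$(c)} also hold for $m-p=4$.
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b) is trivial.

\noindent
(b)$\Rightarrow$(c). Let $W$ be a vanishing cobordism. By Theorem \ref{t:main}, $W^\circ:=W\m\partial_+W$ is homeomorphic to $\partial_-W\times[0,1)$, so $\partial_-W\subset W$ is a homotopy equivalence. Two families are cofinal among the complements of compact subsets of $W^\circ$: the sets $\partial_-W\times(c,1)$, and the sets $\partial_+W\times(0,c)$ in a collar of $\partial_+W$. Choose $C_2\subset D_2\subset C_1\subset D_1$, with $D_i$ in the first family and $C_i$ in the second. Both $C_2\subset C_1$ and $D_2\subset D_1$ are homotopy equivalences, and hence so is $C_1\subset D_1$. As $D_1\subset W$ is a homotopy equivalence, so is $\partial_+W\subset W$.

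\noindent
(c)$\Rightarrow$(a). By Stallings \cite{St}, a smooth h-cobordism $W$ of dimension $\ge5$ is invertible, and $W\m\partial_+W$ is diffeomorphic to $\partial_-W\times[0,1)$. No condition on the Whitehead torsion is needed. An orientable h-cobordism of dimension $\le3$ is a product: this is elementary in dimensions $\le2$, and in dimension $3$ it follows from \cite[Theorem 10.2]{He} and Perelman's proof of the Poincar\'e conjecture \cite{MT}. We now apply Theorem \ref{t:main} in the smooth category.
\end{proof}

\begin{corollary}\label{c:top}
Let $G,G':(\bR^m,0)\to(\bR^p,0)$ be analytic germs with regular bases $Y$, $Y'$. Suppose that $G'\circ h=k\circ G$ and $k(Y)=Y'$ as germs, for some germs of homeomorphisms $h$ and $k$ at the origins. If $m-p\neq4$ and $G$ has a smooth Milnor system, then so does $G'$. In any dimension, if both germs have one, then their fibrations are homeomorphic over $k$.
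\end{corollary}

\begin{proof}
The map $h$ sends the small members of a Milnor system of $G$ to a topological Milnor system of $G'$. Apply Theorem \ref{t:hcob}, and Theorem \ref{t:unique} in the topological category.
\end{proof}

For holomorphic germs one homotopy equivalence suffices, by a Morse theory argument in the style of \cite{LR}.

\begin{theorem}\label{t:serre}
Let $Y$ be a regular base. Suppose that $m-p\le2$, or that $G$ is holomorphic and its fibres over $Y$ have complex dimension $d\ge3$. The following are equivalent:
\begin{enumerate}
\item $G$ has a smooth Milnor system over $Y$;
\item the origin has arbitrarily small neighbourhoods $U$ such that $G_|:U_{Y_\eta}\to Y_\eta$ is a Serre fibration for some $\eta>0$;
\item for every wedge $\varphi$, the inclusion $\overline F_{\varphi(s,t)}(\delta)\subset\overline F_{\varphi(s,t)}(\e)$ is a homotopy equivalence for $t\ll\delta\ll s\ll\e$.
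\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b) is clear.

\noindent
(b)$\Rightarrow$(c). Apply Lemma \ref{l:path} to these neighbourhoods, and define $D\subset U_\tau\subset E$ as in the proof of Theorem \ref{t:main}. Let $\alpha$ be a map of a disk to $E$ which sends the boundary to $D$. We deform it, keeping it fixed on the boundary. The gap $[a,\e]$ lets us push it into $U_0$. The relative homotopy lifting property then gives a homotopy $\alpha_\tau$ with values in $U_\tau$. The image of $\alpha_1$ lies in $F_{y(1)}(b)$, which deformation retracts onto $D$ because $[\delta,b]$ is a gap. So $D\subset E$ is a weak homotopy equivalence, and (c) follows.

\noindent
(c)$\Rightarrow$(a). Write the inclusion as $F'\subset F$, and let $W$ be the vanishing cobordism. We show that $W$ is an h-cobordism, so that Theorem \ref{t:hcob} applies. By excision, $H_*(W,\partial_-W)=0$. If $m-p\le2$, this forces $W$ to be empty, or a union of arcs or annuli joining $\partial_-W$ to $\partial_+W$.

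In the holomorphic case, $\|x\|^2$ is strictly plurisubharmonic on $F$, so a nearby Morse function has all its indices $\le d$. Turning it upside down, we see that the pairs $(F,\partial_+W)$, $(W,\partial_+W)$ and $(F',\partial_-W)$ are built with cells of dimension $\ge d\ge3$. Together with (c), this shows that all the inclusions between $\partial_\pm W$, $W$, $F'$ and $F$ induce bijections on $\pi_0$ and isomorphisms on $\pi_1$. We may therefore assume these spaces to be connected, with common fundamental group $\pi$. Excision gives
\[
H_*(W,\partial_-W;\mathbb Z\pi)=H_*(F,F';\mathbb Z\pi)=0,
\]
so $\partial_-W\subset W$ is a homotopy equivalence. By Poincar\'e duality $H_*(W,\partial_+W;\mathbb Z\pi)=0$, so $\partial_+W\subset W$ is one too.
\end{proof}

Fibrations of composed maps are obtained in \cite{CJT} under a transversality hypothesis which links the two maps. For Milnor systems we have the following statement. It applies in particular to any two germs with isolated critical value, over punctured balls.

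\begin{corollary}\label{c:comp}
Let $F:(\bR^m,0)\to(\bR^n,0)$ and $H:(\bR^n,0)\to(\bR^p,0)$ have smooth Milnor systems over regular bases $Y'$ and $Y$ respectively, with $H^{-1}(Y)\subset Y'$ as germs. Then $H\circ F$ has a smooth Milnor system over $Y$.
\end{corollary}

\begin{proof}
For small $\e_0$, the set $Y$ is a regular base for $H\circ F$. Let $U$ be fibring for $F$ over $Y'_{\eta'}$. Let $V$ be fibring for $H$, and so small that $V\cap H^{-1}(Y)\subset Y'_{\eta'}$. A composition of smooth locally trivial fibrations of manifolds is locally trivial, by the homotopy invariance of bundles. So $U\cap F^{-1}(V)$ is fibring for $H\circ F$, and Theorem \ref{t:main} applies.
\end{proof}

\section{The singular Milnor tube fibration}\label{s:tube}

Stratify the proper subanalytic map $G:\overline B_{\e_0}\to\bR^p$. We get a finite Whitney stratification $\bS$ of a small ball in $\bR^p$ in which $\{0\}$ is a stratum and every other stratum is a base. We fix any stratification with these properties. As in \cite{ART}, a \emph{stratified fibration} is a map which is locally trivial over each stratum of $\bS$, by trivialisations preserving the strata of the source. Isomorphisms are likewise understood over each stratum of $\bS$ separately.

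\begin{theorem}\label{t:tube}
For any analytic map germ $G:(\bR^m,0)\to(\bR^p,0)$, the following are equivalent:
\begin{enumerate}
\item the origin has arbitrarily small open neighbourhoods $U$ such that
\[
G_|:U\cap G^{-1}(B^p_\eta\m\{0\})\to B^p_\eta\m\{0\}
\]
is a stratified fibration for some $\eta>0$;
\item over every stratum of $\bS$ other than $\{0\}$, all vanishing cobordisms are stratified weak products;
\item there is one basis of subanalytic open neighbourhoods of $0$ which is a stratified Milnor system over all these strata.
\end{enumerate}
Any two bases as in {\rm(c)} define isomorphic stratified fibrations.
\end{theorem}

\begin{proof}
In view of Theorems \ref{t:main} and \ref{t:unique}, only (b)$\Rightarrow$(c) needs a proof. As there are finitely many strata, we may use the same $\nu$ and the same intervals $J_i$ for all of them. Let $r_k^Y$ be the function \eqref{eq:rk} on the stratum $Y$. Define
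\[
R_k:=r^Y_{k+c(\nu+1)}\ \text{ on each stratum $Y$ of codimension $c<p$},\qquad R_k(0):=\e_{k+p(\nu+1)} .
\]
Near a point of $Y$, all the other strata have smaller codimension, and on them $R_k$ exceeds all its values on $Y$. The value at $0$ is the minimum. Hence $R_k$ is lower semicontinuous. For large $k$, the sets $\{x\in B_{\e_k}:\|x\|<R_k(G(x))\}$ thus form a basis of subanalytic open neighbourhoods. Over each stratum they coincide with members of the Milnor system constructed in Theorem \ref{t:main}.
\end{proof}

Under the hypothesis of \cite[Theorem 6.5]{ART}, condition (b) holds by Remark \ref{r:tame}. By Proposition \ref{p:balls} and Theorem \ref{t:unique}, our fibration is then the one defined there.

\section{Constructing examples}\label{s:ex}

\subsection{A fibration which no control function detects}
We identify $\bR^4$ with $\bC^2$, with coordinates $(z,x)$. Consider the maps
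\[
\Phi(w_1+iw_2):=(w_1+4w_2,\ w_2^3),\qquad
\mu(z_1+iz_2,Q):=(z_1Q_1,\ z_1Q_2+z_2Q_1,\ z_2Q_2).
\]
The first is a homeomorphism of the plane, and the second is the multiplication of binary linear forms. Write $zx=w_1+iw_2$ and define the polynomial map
\[
G(z,x):=\mu\big(z,\ (|z|^2(w_1+4w_2),\ w_2^3)\big).
\]
For $u>0$ and $|\lambda|=1$ we have $G(u\lambda,x)=u^4\mu(\lambda,\Phi(\lambda x))$.

\begin{proposition}\label{p:nocontrol}
The germ $G:(\bR^4,0)\to(\bR^3,0)$ is nice, and has a smooth Milnor system over the complement $Y$ of its discriminant. There is no continuous function $\rho\ge0$, vanishing only at $0$, such that the sets $\{\rho<\e\}$, for all small $\e$, form a Milnor system over $Y$.

In particular $G$ is not $\rho$-regular for any analytic control function, and in no analytic coordinates does it have a Milnor-Hamm fibration \eqref{eq:MH} in round balls.
\end{proposition}

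\begin{proof}
Put $\Delta(y):=y_2^2-4y_1y_3$, so that $\Delta(\mu(z,Q))=(z_1Q_2-z_2Q_1)^2$. Every $y$ with $\Delta(y)\ge0$ can be written as $\mu(\lambda,Q)$, with $|\lambda|=1$ and $\|Q\|=O(\|y\|)$. So the image of any ball centred at $0$ has the germ $\{\Delta\ge0\}$. A point $(u\lambda,x)$ with $u>0$ is critical if and only if $Q=\Phi(\lambda x)$ has $Q_2=0$ or is proportional to $\lambda$. Hence $G$ is nice, with $\Disc G=\{y_3\Delta=0\}$.

A point $y\in Y$ with $\Delta(y)>0$ has four factorisations $(\lambda,Q)$, which form a smooth covering as $y$ varies. Its fibre consists of the four curves
\[
\Gamma_{\lambda,Q}:=\{(u\lambda,x): u>0,\ \Phi(\lambda x)=Q/u^4\}.
\]
Let $U_\e$ consist of the points $(u\lambda,x)$ with $0<u<\e$ and $\|\Phi(\lambda x)\|<\e$, and of the points $(0,x)$ with $\|\Phi(\lambda x)\|<\e$ for all unit $\lambda$. These sets form a basis of open neighbourhoods of $0$. For small $y$, the set $U_\e$ meets $\Gamma_{\lambda,Q}$ in the non-empty interval $(\|Q\|/\e)^{1/4}<u<\e$. So the sets $U_\e$ form a smooth Milnor system.

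Suppose that the sets $\{\rho<\e\}$, $\e\le\e_1$, form another one. By Theorem \ref{t:unique}, for each $\e\le\e_1$ and all small $y=\mu(\lambda,Q)\in Y$,
\begin{equation}\label{eq:conn}
\Gamma_{\lambda,Q}\cap\{\rho<\e\}\ \text{ is connected.}
\end{equation}
For $\sigma>0$, let $T_\sigma$ be the real linear map of $\bC$ which multiplies $w_1+4w_2$ by $\sigma^3$ and $w_2$ by $\sigma$. Then $\Phi\circ T_\sigma=\sigma^3\Phi$ and $T_2(-3+i)=2i$. Take $x\ne0$ in a disk centred at $0$ on which $\rho(0,\cdot)\le\e_1$. Choose a unit $\lambda$ such that $\lambda x$ is a positive multiple of $-3+i$, and put $x_\sigma:=\lambda^{-1}T_\sigma(\lambda x)$. Then $x_1=x$ and $|x_2|=\frac{2}{\sqrt{10}}|x|$. We claim that $\rho(0,x_2)\ge\rho(0,x)$.

If not, choose $\e$ with $\rho(0,x_2)<\e<\rho(0,x)$. The function $\lambda\mapsto(y_3\Delta)(\mu(\lambda,\Phi(\lambda x)))$ is a product of non-zero trigonometric polynomials. After a small change of $\lambda$, which preserves the two inequalities, we may therefore assume that $\mu(\lambda,\Phi(\lambda x))\notin\Disc G$. The curve
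\[
\sigma\mapsto(u\sigma^{-3/4}\lambda,\ x_\sigma)
\]
parametrises $\Gamma_{\lambda,Q}$ for $Q=u^4\Phi(\lambda x)$. Fix $\sigma_0<1$ with $\rho(0,x_{\sigma_0})<\e$. For small $u$, the values of $\rho$ on this curve at $\sigma=\sigma_0,\,1,\,2$ are respectively $<\e$, $>\e$ and $<\e$. This contradicts \eqref{eq:conn}, and proves the claim.

Iterating the claim, we get a sequence of points tending to $0$ on which $\rho\ge\rho(0,x)>0$. This is impossible. The last two assertions follow from Ehresmann's theorem and from Proposition \ref{p:balls} respectively.
\end{proof}

\subsection{Fibres of dimension four}

\begin{proposition}\label{p:four}
For every smooth homotopy $4$-sphere $\Sigma$, there are a polynomial germ $G:(\bR^7,0)\to(\bR^3,0)$ and a regular base $Y$ with the following properties. All vanishing cobordisms are h-cobordisms, and $G$ has a smooth Milnor system over $Y$ if and only if $\Sigma\m\{\mathrm{pt}\}$ is diffeomorphic to $\bR^4$.
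\end{proposition}

\begin{proof}
By \cite{KM} and the h-cobordism theorem, $\Sigma$ bounds a contractible manifold whose double is $S^5$. So $\Sigma$ embeds in $\bR^5$. In the unit sphere of $\bR^5\times\bR$, with coordinates $(x,v)$, consider the hypersurface $\{x_1=0\}$. Form its connected sum with $\Sigma$ inside a small ball of $\{v>0\}$ which misses the pole $(0,1)$, and make the antipodal modification in $\{v<0\}$. The result is the regular zero set of an odd smooth function.

Approximate this function in the $C^1$ topology by an odd polynomial. Using powers of $\|x\|^2+v^2$, make the polynomial homogeneous of odd degree $N$. Then subtract a small multiple of $v^N$ so that it vanishes at $(0,1)$, and call the result $Q$. The hypersurface $\{Q=0\}$ of the sphere is smooth and transverse to $\{v=0\}$, and its part in $\{v\ge0\}$ is $\Sigma$ minus an open disk.

Let $Z_c:=\{x\in\bR^5:Q(x,1)=c\}$. Then $0\in Z_0\simeq\Sigma\m\{\mathrm{pt}\}$. For small $|c|$, the closures of the $Z_c$ in the hemisphere form a smooth family of compact manifolds transverse to $\{v=0\}$. So there are $0<r<R$ such that the critical values of $\|x\|$ on $Z_c$ lie in $[0,o(1)]\cup(r,R)$ as $c\to0$. The manifold $W:=Z_0\cap\{r\le\|x\|\le R\}$ is $\Sigma$ minus two open disks, hence an h-cobordism. It is a smooth weak product if and only if $Z_0\simeq\bR^4$, by the uniqueness of collars and of embedded disks.

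For a small $u_0>0$, set
\[
G(x,u,v):=(u,v,Q(ux,v)),\qquad Y:=\{(u,v,w):0<v<u<u_0,\ |w|<v^{N+1}\}.
\]
The fibre over $y=(u,v,w)\in Y$ is $\kappa Z_c\times\{(u,v)\}$, where $\kappa=v/u<1$ and $c=w/v^N$. As $|c|<v$, the set $Y$ is a regular base. Up to an error which tends to $0$ with $y$, the critical radii of $y$ lie in $\{0\}\cup[\kappa r,\kappa R]$.

Along a wedge, let $\kappa(s)$ be the limit of $\kappa$ as $t\to0$. If $\kappa(s)$ vanishes for small $s$, or has a positive limit as $s\to0$, then $[\delta,\e]$ is a gap and the vanishing cobordism is a product. Otherwise $\delta<\kappa(s)r$ and $\kappa(s)R<\e$, and the vanishing cobordism is $W$. This case occurs for $\varphi(s,t)=\frac12u_0t\,(1,s,0)$. We conclude by Theorem \ref{t:main}.
\end{proof}

Homotopy $4$-spheres for which $\Sigma\m\{\mathrm{pt}\}$ would be an exotic $\bR^4$ have recently been proposed; see the conditional statement \cite[Proposition 2]{Ex}. None of our results depends on them. By Proposition \ref{p:four}, any such sphere shows that the restriction $m-p\neq4$ in Theorem \ref{t:hcob} is necessary.

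\begin{thebibliography}{FRM}

\bibitem[ART]{ART} R.N. Ara\'ujo dos Santos, M.F. Ribeiro, M. Tib\u ar, \emph{Fibrations of highly singular map germs}, Bull. Sci. Math. 155 (2019), 92--111. arXiv:1711.07544.

\bibitem[CJT]{CJT} Y. Chen, C. Joi\c ta, M. Tib\u ar, \emph{Fibrations of tamely composable maps}, arXiv:2306.05330.

\bibitem[DM]{DM} L. van den Dries, C. Miller, \emph{Geometric categories and o-minimal structures}, Duke Math. J. 84 (1996), 497--540.

\bibitem[Ex]{Ex} \emph{Conditional consequences of the proposed exotic four-spheres for four-manifolds and solenoids}, preprint, arXiv:2612.09805.

\bibitem[FM]{FM} J. Fern\'andez de Bobadilla, A. Menegon Neto, \emph{The boundary of the Milnor fibre of complex and real analytic non-isolated singularities}, arXiv:1106.4956.

\bibitem[FRM]{FRM} G. Fran\c ca, M. Ribeiro, M. de Melo, \emph{Milnor fibrations on $\rho$-tubes and $\rho$-spheres for real analytic map germs}, arXiv:2609.17374.

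\bibitem[Ha]{Ha} H. Hamm, \emph{Lokale topologische Eigenschaften komplexer R\"aume}, Math. Ann. 191 (1971), 235--252.

\bibitem[He]{He} J. Hempel, \emph{3-Manifolds}, Ann. of Math. Studies 86, Princeton, 1976.

\bibitem[JT]{JT} C. Joi\c ta, M. Tib\u ar, \emph{Images of analytic map germs and singular fibrations}, Eur. J. Math. 6 (2020), 888--904. arXiv:1904.07571.

\bibitem[KM]{KM} M. Kervaire, J. Milnor, \emph{Groups of homotopy spheres I}, Ann. of Math. 77 (1963), 504--537.

\bibitem[Ki]{Ki} H.C. King, \emph{Topological type in families of germs}, Invent. Math. 62 (1980), 1--13.

\bibitem[KS]{KS} R.C. Kirby, L.C. Siebenmann, \emph{Foundational essays on topological manifolds, smoothings, and triangulations}, Ann. of Math. Studies 88, Princeton, 1977.

\bibitem[LR]{LR} L\^e D\~ung Tr\'ang, C.P. Ramanujam, \emph{The invariance of Milnor's number implies the invariance of the topological type}, Amer. J. Math. 98 (1976), 67--78.

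\bibitem[Ma]{Ma} J. Mather, \emph{Notes on topological stability}, Bull. Amer. Math. Soc. 49 (2012), 475--506.

\bibitem[Me]{Me} G. Meigniez, \emph{Submersions, fibrations and bundles}, Trans. Amer. Math. Soc. 354 (2002), 3771--3787.

\bibitem[Mi]{Mi} J. Milnor, \emph{Singular points of complex hypersurfaces}, Ann. of Math. Studies 61, Princeton, 1968.

\bibitem[MT]{MT} J. Morgan, G. Tian, \emph{Ricci flow and the Poincar\'e conjecture}, Clay Math. Monographs 3, Amer. Math. Soc., 2007.

\bibitem[PR]{PR} P. Portilla Cuadrado, A. Rangachev, \emph{Topological fibrations and connectivity of nearby analytic fibers}, arXiv:2612.50835.

\bibitem[RST]{RST} M. Ribeiro, I. Santamaria, T. da Silva, \emph{Some remarks about $\rho$-regularity for real analytic maps}, arXiv:2308.13350.

\bibitem[Si1]{Si1} L.C. Siebenmann, \emph{Deformation of homeomorphisms on stratified sets}, Comment. Math. Helv. 47 (1972), 123--163.

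\bibitem[Si2]{Si2} L.C. Siebenmann, \emph{Regular (or canonical) open neighborhoods}, General Topology Appl. 3 (1973), 51--61.

\bibitem[St]{St} J. Stallings, \emph{On infinite processes leading to differentiability in the complement of a point}, in: Differential and Combinatorial Topology, Princeton, 1965, 245--254.

\end{thebibliography}

\end{document}
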